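# Universality of neural scaling laws beyond the equivalent kernel: Sharp criterion and exact corrections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Learning curves of wide networks trained on power-law data can be insensitive to details of the model. A recent renormalization group analysis attributes this to a Gaussian process fixed point at large sample size. That analysis is perturbative, replaces the training set by its average, and assumes Wick statistics for the kernel eigenfunctions. We remove all three approximations, with proofs, for losses that need be neither weakly non-quadratic nor convex. Universality is governed by a Lindeberg condition on the residual of the Gaussian theory. For the quartic loss with bounded residual, this condition is necessary and sufficient. Spectral exponents alone do not decide the question: in an explicit example, any positive quartic coupling changes the exponent of the learning curve. For random targets we obtain the exact leading corrections to the training and test errors, including sampling effects that can reverse the sign of the correction.

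## I. Introduction

Universality allows a simple model to describe a complicated system, because most microscopic couplings lose their influence at large scales. To use it, one must know which couplings do so and how fast.

The same questions arise in machine learning. Errors often fall as a power of the number $P$ of training samples [2], and Gaussian processes (GPs) with power-law spectra reproduce this behavior [3]. Peraza Coppola, Helias and Ringel [1] constructed a renormalization group (RG) for such a process with a quartic interaction of strength $U$. They found that the interaction is irrelevant at large $P$, and computed corrections to first order in $U$.

Besides perturbation theory, their calculation uses two idealizations. The equivalent kernel (EK) approximation [4] replaces the sum over samples by its mean, which makes training and test errors equal. A Wick rule simplifies the overlaps of four eigenfunctions. Going beyond both is left open in Ref. [1].

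Here we keep the actual training set and the full local interaction. Our results are the following.

**(1)** We prove a non-perturbative inequality comparing the interacting and Gaussian theories on every training set.

**(2)** We derive a criterion for the GP learning curve to hold, including its amplitude, and prove its converse.

**(3)** We exhibit one kernel for which the quartic coupling is irrelevant, marginal or relevant, depending on the target. In the relevant case we determine the new exponent.

**(4)** We compute the leading corrections to the training and test errors, with a controlled remainder. They confirm the leading exponent of Ref. [1], correct its amplitude, and contain terms absent from the EK theory.

*Related works.* Corrections to GP learning curves and the gap between training and test errors have been studied by perturbative, variational and replica methods [5–9], and recently by dynamical mean-field theory [10]. For the squared loss there are rigorous exponents [11], amplitudes [12] and deterministic equivalents [13]. Our expansion at $U=0$ belongs to this line of work.

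For other losses, the available results include Gaussian approximations of posteriors under restrictions on smoothness or effective dimension [14, 15], rates for convex estimators [16], and consistency of Gibbs posteriors [17]. We know of no earlier necessary and sufficient condition for universality in this setting, nor of a proof of the non-Gaussian correction.

Our main tool is Föllmer's drift. Its use for entropy and transport inequalities is due to Lehec [18, 19]. A related construction is used in constructive field theory [20].

## II. Field theory on a finite training set

Let $x_1,\dots,x_P$ be drawn independently from $\mu$, with noise-free labels $y(x_i)$. At infinite width, the prior on the network output $f$ is a centered GP with kernel $K=\sum_k\lambda_k\phi_k\otimes\phi_k$. The $\phi_k$ are orthonormal in $L^2(\mu)$. The equilibrium distribution of Langevin training is

$$
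d\Pi(f)\propto e^{-\sum_i V(\Delta(x_i))}\,d\mathrm{GP}_K(f),\qquad \Delta=f-y,\qquad V(u)=\frac{u^2}{2\kappa}+W(u). \tag{1}
$$

We write $\langle\cdot\rangle$ for averages at fixed training set, $\mathbb E$ for the average over all randomness, and $\Delta_i=\Delta(x_i)$. With $\hat\mu$ the empirical measure of the inputs, the observables are

$$
\mathcal E_{\rm train}=\mathbb E\int\langle\Delta^2\rangle\,d\hat\mu,\qquad \mathcal E_{\rm test}=\mathbb E\int\langle\Delta^2\rangle\,d\mu . \tag{2}
$$

They correspond to twice the loss per sample of Ref. [1]. Constants $c,C$, and those implied by $\lesssim$ and $\asymp$, never depend on $P$. The number $\epsilon>0$ is arbitrarily small.

*Power-law spectrum.* For $\alpha,\beta>0$ we assume

$$
\lambda_k\asymp k^{-1-\alpha},\qquad y=\sum_k y_k\phi_k,\qquad y_k=s_k\sigma_k,\qquad \sigma_k\asymp k^{-(1+\beta)/2}. \tag{3}
$$

The $s_k$ are arbitrary fixed signs, except in Section V. In place of a Wick rule we require only

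$$
\Big\|\sum_{k\le m}\phi_k^2\Big\|_{L^p(\mu)}\le C_p\,m\qquad\text{for all } m \text{ and all } p<\infty. \tag{4}
$$

This holds for uniformly bounded eigenfunctions, spherical harmonics and Haar wavelets. It also holds for independent Gaussian features, which obey the Wick rule exactly.

*Adding interactions.* Let $W\in C^2$ with $W(0)=W'(0)=0$. For some $n\ge3$ and $q\ge2$ we assume

$$
V(u)\ge c\,(u^2+|u|^q),\qquad |W''(u)|\le C\,h(u),\qquad h(u)=\begin{cases}|u|^{n-2},&|u|\le1,\\ |u|^{q-2},&|u|>1.\end{cases} \tag{5}
$$

This covers every polynomial $V$ with a unique, non-degenerate global minimum at zero, whatever its other local minima. The quartic loss of Ref. [1] is $W=Uu^4/3$ with $U>0$, for which $n=q=4$.

*Equivalent kernel.* Put $r=P/\kappa$ and $k_P=r^{1/(1+\alpha)}$, and define

$$
c_k=\frac{\lambda_k}{1+r\lambda_k},\qquad t_k=rc_k,\qquad b_k=(1-t_k)^2\sigma_k^2 .
$$

The mean residual, the local variance and the sign-averaged squared residual of the Gaussian EK theory are

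$$
d=-\sum_k(1-t_k)y_k\phi_k,\qquad v=\sum_k c_k\phi_k^2,\qquad b=\sum_k b_k\phi_k^2 . \tag{6}
$$

With $\bar v=\sum c_k$ and $\bar b=\sum b_k$, its learning curve is

$$
E=\bar v+\bar b\asymp r^{-\nu},\qquad \nu=\frac{\min(\alpha,\beta)}{1+\alpha}. \tag{7}
$$

## III. Comparison with the Gaussian theory

Write $\Delta=d+\psi\cdot z$ with $\psi_k=\sqrt{c_k}\,\phi_k$, and let $T=\mathrm{diag}(t_k)$. For $W=0$, the exponent of Eq. (1), prior included, is $-\frac12z^{\rm T}(I+M)z-j\cdot z$ up to a constant. Here

$$
M=\frac1\kappa\sum_i\psi(x_i)\psi(x_i)^{\rm T}-T,\qquad j=\frac1\kappa\sum_i d(x_i)\psi(x_i)-r\int d\,\psi\,d\mu . \tag{8}
$$

Both have mean zero, and the EK approximation sets them to zero. The exact Gaussian theory $\Pi_0$ is $z\sim\mathcal N(\bar z,G)$, with $G=(I+M)^{-1}$ and $\bar z=-Gj$.

Let $\|w\|_*^2=w^{\rm T}(I+M)w$. Set $\omega(u)=|u|^{2n-2}$ for $|u|\le1$ and $\omega(u)=|u|^q$ otherwise.

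*Comparison inequality.* Fix any training set and any trial mean $z_*\in\ell^2$. Let $\Delta^0=d+\psi\cdot z^0$ with $z^0\sim\mathcal N(z_*,G)$. There is a coupling in which $\Delta=\Delta^0+\delta$ has the interacting law (1), $\delta=\psi\cdot w$, and

$$
\Big\langle\|w\|_*^2+\sum_i|\delta_i|^q\Big\rangle\le C\Big[\|z_*-\bar z\|_*^2+\sum_i\langle\omega(\Delta_i^0)\rangle\Big]. \tag{9}
$$

The constant depends only on $V$. The proof is in Appendix A. The right-hand side contains only Gaussian averages, and no coupling is assumed small.

## IV. Relevance and irrelevance

*Result 1 (criterion for universality).* Assume Eqs. (3)–(5), and let $y\in L^p(\mu)$ for some $p>q$.

(a) Both errors satisfy

$$
\big(\sqrt{\mathcal E}-\sqrt E\big)^2\lesssim\int\omega(d)\,d\mu+P^\epsilon\,\bar vE . \tag{10}
$$

In particular, both ratios $\mathcal E/E$ tend to one if the Lindeberg condition holds:

$$
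\frac1E\int_{|d|>\tau}|d|^q\,d\mu\to0\qquad\text{for every }\tau>0. \tag{11}
$$

(b) Suppose also that $\inf_{|u|>\tau}W(u)/u^2>0$ for every $\tau>0$, and that either $q=2$ or $\sup_r\|d\|_\infty<\infty$. Then, at fixed $W$, the following are equivalent:

1. Condition (11) holds for every $\kappa>0$.
2. $\mathcal E_{\rm train}/E\to1$ for every $\kappa>0$.
3. $\mathcal E_{\rm test}/E\to1$ for every $\kappa>0$.

The proof is in Appendices B and C. For Gaussian features, $d(x)$ is Gaussian with variance $\bar b\to0$, so Eq. (11) holds. This proves the universality proposed in Ref. [1], for every $U>0$ and without the EK approximation.

In general, an error can also decay because a residual of order one occupies a shrinking region of input space. The loss is then probed away from its minimum at every $P$.

*Result 2 (three regimes for one kernel).* Let $\mu$ be uniform on $(0,1)$, and take

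$$
\phi_k=\sqrt2\sin\pi kx,\qquad\lambda_k=k^{-2},\qquad y_k=k^{-(1+\beta)/2},\qquad W=Uu^4/3 .
$$

- For $\beta>1$, the coupling is irrelevant: both ratios $\mathcal E/E$ tend to one.
- For $\beta=1$, it is marginal: for each $U>0$, each ratio stays bounded but fails to tend to one for some $\kappa$.
- For $0<\beta<1$, it is relevant:

$$
\mathcal E_{\rm test}\asymp P^{-\beta/2}\quad(U=0),\qquad \mathcal E_{\rm test}=P^{-\beta/(1+\beta)+o(1)}\quad(\text{every }U>0). \tag{12}
$$

The proof is in Appendix D. The three targets are respectively continuous, discontinuous at the boundary, and unbounded. With the same $\lambda_k$ and $y_k^2$ but random signs, Result 3 below gives universality for every $\beta$. Hence no power counting based only on $\alpha$ and $\beta$ can decide relevance once the Wick rule is dropped.

*Finite width.* Ref. [1] also motivates the quartic term by the finite width of a linear network. That perturbation changes the prior, and it need not be irrelevant even for Gaussian features.

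Consider a linear network with $L$ hidden layers of fixed width, the squared loss, and $\beta<\alpha$. Appendix F shows that

$$
\mathcal E_{\rm train}\lesssim P^{-\nu_L},\qquad \nu_L=\min\Big\{\frac{(L+1)\beta}{1+\alpha+L\beta},\ \frac{\beta}{1+\beta}\Big\}>\nu . \tag{13}
$$

The mechanism is known: finite width makes the amplitude of the kernel adaptive [21], and an adaptive amplitude improves rates [22].

## V. Neural scaling laws

We now average over targets. Let the $s_k$ be independent of each other and of the inputs. They may be standard normal, or uniform signs provided $\sup_k\|\phi_k\|_{L^4}<\infty$. A dot denotes $-r\,\partial_r$, so that

$$
\dot v=\sum_kt_kc_k\phi_k^2,\qquad \dot b=2\sum_kt_kb_k\phi_k^2 .
$$

*Result 3 (exact leading corrections).* Assume Eqs. (3)–(5) with $n=4$. Let $W'(u)=\frac43Uu^3+O(|u|^5)$ near zero, with $U$ of either sign. Then

$$
\mathcal E_{\rm test}=E-4U\kappa\int(v+b)(\dot v+\dot b)\,d\mu+\frac1\kappa\int(v\dot v+v\dot b+b\dot v)\,d\mu+O(\mathcal R), \tag{14}
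$$

$$
\mathcal E_{\rm test}-\mathcal E_{\rm train}=\frac1\kappa\int(v^2+2vb)\,d\mu+O(\mathcal R), \tag{15}
$$

where $\mathcal R=P^\epsilon E^3+E^2/k_P$ is smaller than $E^2$ by a power of $P$.

Suppose further that the power laws (3) are exact and that $m^{-1}\sum_{k\le m}\phi_k^2\to\varrho$ in $L^2(\mu)$. With $\chi=\int\varrho^2d\mu\ge1$,

$$
\begin{aligned}
\mathcal E_{\rm test}&=E-4U\kappa\chi\nu\,E^2+\frac{\chi\nu}{\kappa}\,(E^2-\bar b^2)+o(E^2),\\
\mathcal E_{\rm train}&=E-4U\kappa\chi\nu\,E^2-\frac{\chi(1-\nu)}{\kappa}\,(E^2-\bar b^2)+o(E^2).
\end{aligned} \tag{16}
$$

The proof is in Appendix E. To this order the eigenfunctions enter through the single number $\chi$, which equals one for Gaussian features. The gap between the two errors does not depend on $U$.

*Amplitude of the correction.* The interaction term scales as $P^{-2\nu}$, as found in Ref. [1]. In the amplitudes derived there, however, the mass of mode $k$ is shifted only by the modes above $k$. In Eq. (14) all modes contribute.

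For example, take $\alpha=1<\beta$ and $\chi=1$. The coefficient of $-4U\kappa/r$ in Ref. [1], at infinite cutoff, is

$$
\int_0^\infty\frac{dk}{(1+k^2)^2}\int_k^\infty\frac{dk'}{1+k'^2}=\frac{\pi^2}{16}+\frac14 .
$$

The exact coefficient from Eq. (16) is $\pi^2/8$.

*Sign of the correction.* For $\beta\ge\alpha$, sampling effects have the same order as the interaction. For $\beta>\alpha$, Eq. (16) becomes

$$
\mathcal E_{\rm test}=E+\frac{\chi\nu}{\kappa}\,(1-4U\kappa^2)\,E^2+o(E^2).
$$

For $0<U<1/(4\kappa^2)$ the test error therefore approaches the Gaussian EK curve from above. The interacting EK theory predicts an approach from below.

## VI. Discussion and outlook

The Gaussian fixed point of Ref. [1] survives strong and non-convex interactions, fluctuations of the training set, and general eigenfunctions. It requires that the part of the target not yet learned be small pointwise, in the sense of Eq. (11). For a quartic loss, the effective dimensionless coupling is $U\kappa\int d^4\,d\mu/E$. It depends on how the residual is distributed over input space, which the power spectrum does not record.

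Our results assume noise-free labels, a fixed ridge, and losses that grow at least quadratically. For $q>2$ and unbounded residuals, we have shown that Eq. (11) is sufficient and that universality can fail without it, but not that it is necessary. The amplitude in the marginal case remains to be computed. Non-linear networks of finite width are not covered, and Eq. (13) indicates that they need a separate criterion.

## References

[1] G. Peraza Coppola, M. Helias and Z. Ringel, *Renormalization group for deep neural networks: Universality of learning and scaling laws*, arXiv:2510.25553.
[2] J. Kaplan et al., arXiv:2001.08361.
[3] Y. Bahri, E. Dyer, J. Kaplan, J. Lee and U. Sharma, arXiv:2102.06701.
[4] B. W. Silverman, Ann. Statist. **12**, 898 (1984).
[5] P. Sollich and A. Halees, Neural Comput. **14**, 1393 (2002).
[6] D. Malzahn and M. Opper, Phys. Rev. Lett. **89**, 108302 (2002).
[7] O. Cohen, O. Malka and Z. Ringel, arXiv:1906.05301.
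[8] G. Naveh and Z. Ringel, arXiv:2106.04110.
[9] A. Canatar, B. Bordelon and C. Pehlevan, Nat. Commun. **12**, 2914 (2021).
[10] J. Kramp, J. Lindner and M. Helias, arXiv:2602.23039.
[11] H. Jin, P. K. Banerjee and G. Montúfar, arXiv:2110.12231.
[12] Y. Li, W. Gan, Z. Shi and Q. Lin, arXiv:2401.01599.
[13] T. Misiakiewicz and B. Saeed, arXiv:2403.08938.
[14] Z. Shang and G. Cheng, arXiv:1411.3686.
[15] V. Spokoiny and M. Panov, arXiv:1910.06028.
[16] I. Kalogridis, arXiv:2606.22993.
[17] T. Mildner, arXiv:2611.23214.
[18] J. Lehec, Ann. Inst. H. Poincaré Probab. Statist. **49**, 885 (2013).
[19] R. Eldan, J. Lehec and Y. Shenfeld, Ann. Inst. H. Poincaré Probab. Statist. **56**, 2253 (2020), Sec. 3; arXiv:1903.04522.
[20] N. Barashkov and M. Gubinelli, Duke Math. J. **169**, 3339 (2020).
[21] Q. Li and H. Sompolinsky, Phys. Rev. X **11**, 031059 (2021).
[22] B. Szabó, A. van der Vaart and H. van Zanten, Electron. J. Statist. **7**, 991 (2013).
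[23] M. Rudelson, J. Funct. Anal. **164**, 60 (1999).
[24] F. Lust-Piquard, C. R. Acad. Sci. Paris **303**, 289 (1986).
[25] H. J. Brascamp and E. H. Lieb, J. Funct. Anal. **22**, 366 (1976), Theorem 5.1.
[26] NIST Digital Library of Mathematical Functions, Eq. 25.12.12.

## Appendix A: Proof of the comparison inequality

### 1. A scalar inequality

We first show that, for all real $a$ and $\delta$,

$$
\frac{\delta^2}{2\kappa}+W(a+\delta)-W(a)\ge\tfrac12V(\delta)-C\omega(a). \tag{A1}
$$

The left side equals $V(\delta)+I_0$, where $I_0=\int_0^a\int_0^\delta W''(u+u')\,du\,du'$. By Eq. (5), $|I_0|\le C|a||\delta|\,h(|a|+|\delta|)$.

Fix a small $\tau_0$. If $|a|\le\tau_0|\delta|$, then $|I_0|\le C\tau_0(\delta^2+|\delta|^q)\le V(\delta)/2$.

Otherwise $|I_0|\le C|a|h(a)|\delta|$. For $|a|\le1$, Young's inequality bounds this by $V(\delta)/2+C|a|^{2n-2}$. For $|a|>1$ it is at most $C|a|^q$. This proves Eq. (A1).

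### 2. The coupling

We use the following theorem [18, 19]. Let a probability measure on $\mathbb R^m$ have density proportional to $e^{-H}$ with respect to the standard Gaussian, and let $|\nabla H|^2$ be integrable under it. Then there are a filtration $\mathcal F_t$, an $\mathcal F_t$-Brownian motion $B_t$ and a drift $\mathbf u_t$ such that $X=B_1+\int_0^1\mathbf u_t\,dt$ has this law, and

$$
\mathbf u_t=-\langle\nabla H(X)\,|\,\mathcal F_t\rangle,\qquad \mathrm{KL}=\frac12\int_0^1\langle|\mathbf u_t|^2\rangle\,dt . \tag{A2}
$$

Here KL is the relative entropy with respect to the Gaussian.

Put $z=z_*+G^{1/2}X$. Relative to $\mathcal N(z_*,G)$, the measure (1) has

$$
H=\sum_iW(\Delta_i)+(z_*-\bar z)^{\rm T}G^{-1}z .
$$

This depends on at most $P+1$ directions of $X$. In the remaining directions we take independent Brownian motions without drift. The integrability condition holds because $V\ge0$ and $W'$ grows polynomially. Thus

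$$
z=z^0+w,\qquad z^0=z_*+G^{1/2}B_1,\qquad w=G^{1/2}\int_0^1\mathbf u_t\,dt .
$$

By Eq. (A2), Cauchy–Schwarz and Jensen's inequality,

$$
\tfrac12\langle\|w\|_*^2\rangle\le\mathrm{KL}=-\langle H(z)\rangle-\ln\langle e^{-H(z^0)}\rangle\le\langle H(z^0)-H(z)\rangle . \tag{A3}
$$

Inserting $\|w\|_*^2=w^{\rm T}(I-T)w+\kappa^{-1}\sum_i\delta_i^2$ gives

$$
\Big\langle\tfrac12w^{\rm T}(I-T)w+\sum_i\Big[\frac{\delta_i^2}{2\kappa}+W(\Delta_i^0+\delta_i)-W(\Delta_i^0)\Big]\Big\rangle\le\|z_*-\bar z\|_*\,\langle\|w\|_*\rangle .
$$

By Eqs. (A1) and (5), the left side is at least

$$
c\,\Big\langle\|w\|_*^2+\sum_i|\delta_i|^q\Big\rangle-C\sum_i\langle\omega(\Delta^0_i)\rangle .
$$

Young's inequality on the right side now yields Eq. (9). We will also use

$$
\int\delta^2d\hat\mu\le\|w\|_*^2/r,\qquad\int\delta^2d\mu\le|w|^2/r\le\|G\|\,\|w\|_*^2/r . \tag{A4}
$$

## Appendix B: Fluctuations of the training set

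We write $X\prec Y$ if $(\mathbb E|X|^p)^{1/p}\le C_{p,\epsilon}P^\epsilon Y$ for all $p$ and $\epsilon$. An event is *exceptional* if its probability decays faster than every power of $P$.

By Hölder's inequality, an exceptional event contributes less than any power of $P$ to the mean of a variable that has a polynomially bounded moment of some order greater than one.

Eq. (3) gives

$$
c_k\lesssim\max(k,k_P)^{-1-\alpha},\qquad b_k\lesssim\max(k,k_P)^{-1-\min(\alpha,\beta)} .
$$

The modes $k\ge k_P$ give matching lower bounds on $\bar v$ and $E$. Summing over dyadic blocks with Eq. (4), we obtain Eq. (7) and

$$
r\bar v\asymp k_P,\qquad\|v\|_{L^p}\lesssim\bar v,\qquad\|b\|_{L^p}\lesssim E,\qquad\max_kb_k\lesssim E/k_P . \tag{B1}
$$

Define $\eta_k=-\sqrt{b_k}\,\phi_k$, so that $d=\eta\cdot s$. Let $\theta=\sqrt{\bar v/E}\le1$ and $\Psi=\psi\oplus\theta\eta$, and put

$$
\Sigma=r\int\Psi\Psi^{\rm T}d\mu,\qquad D=\sum_iD_i,\qquad D_i=\kappa^{-1}\Psi(x_i)\Psi(x_i)^{\rm T}-\Sigma/P .
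$$

Denote the upper blocks of $\Sigma$ by $(T,\theta R)$ and those of $D$ by $(M,\theta J)$. Then $j=Js$. By Eq. (B1), $|\Psi|^2\prec\bar v$, $\|\Sigma\|\lesssim1$ and $\mathrm{tr}\,\Sigma\lesssim k_P$. We claim that

$$
\|D\|\prec\sqrt{\bar v},\qquad\|D\|_{\rm HS}^2\prec P\bar v^2,\qquad\|D_i\|_{\rm HS}\prec\bar v,\qquad\|G\|\prec1 . \tag{B2}
$$

The third bound is immediate. The second follows from it by symmetrization and the Khintchine inequality in Hilbert space.

For the first we follow Rudelson [23]. The noncommutative Khintchine inequality [24] states that, for self-adjoint $A_i$, independent uniform signs $\varepsilon_i$ and $p\ge2$,

$$
\mathbb E\,\mathrm{tr}\Big|\sum_i\varepsilon_iA_i\Big|^p\le C_p\,\mathrm{tr}\Big(\sum_iA_i^2\Big)^{p/2}.
$$

Take $A_i=\Psi(x_i)\Psi(x_i)^{\rm T}$. Then $\sum A_i^2$ has rank at most $P$ and norm at most $\kappa\max_i|\Psi(x_i)|^2(\|\Sigma\|+\|D\|)$. After symmetrization and Cauchy–Schwarz, $X_p=(\mathbb E\|D\|^p)^{1/p}$ obeys

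$$
X_p\le C_pP^{2/p}\sqrt{\bar v}\,(1+X_p)^{1/2}.
$$

Taking $p$ large proves the first bound.

Finally, $\|G\|\le2$ outside an exceptional event. We always have $\|G\|\lesssim r$, because $I+M\ge I-T$. This proves the last bound.

## Appendix C: Proof of the criterion for universality

### 1. Sufficiency

Apply Eq. (9) with $z_*=0$. Then $\Delta^0=d+\xi$, where $\xi=\psi^{\rm T}G^{1/2}B_1$.

Cauchy–Schwarz gives $|d+y|\le\sqrt{rv}\,\|y\|_{L^2}$, so $\|d\|_{L^p}$ is polynomially bounded. Since $p>q$, the right side of Eq. (9) has a polynomially bounded moment of some order greater than one. Exceptional events can therefore be discarded.

Splitting according to whether $v\le P^\epsilon\bar v$, we find

$$
\mathbb E|j|^2\le\frac P{\kappa^2}\int vd^2\,d\mu\lesssim P^{1+\epsilon}\bar vE . \tag{C1}
$$

The same bound holds for $\mathbb E\|\bar z\|_*^2=\mathbb E\,j^{\rm T}Gj$. Furthermore, $\omega(d+\xi)\lesssim\omega(d)+\omega(\xi)$, and $\omega(\xi_i)\prec\bar v^2$ because $n\ge3$. For $\rho=\mu$ or $\hat\mu$, Eqs. (9), (A4) and (B2) give

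$$
\mathbb E\int\delta^2d\rho\lesssim\int\omega(d)\,d\mu+P^\epsilon\bar vE ,
$$

$$
\mathbb E\int(\Delta^0)^2d\rho=\bar b+\mathbb E\int\psi^{\rm T}G\psi\,d\rho=E+O(P^\epsilon\bar v^{3/2}).
$$

The triangle inequality proves Eq. (10).

For $\tau\le1$, we have $\omega(u)\le\tau^2u^2$ when $|u|\le\tau$, and $\omega(u)\le C_\tau|u|^q$ otherwise. Hence Eq. (11) implies $\int\omega(d)\,d\mu=o(E)$. This proves part (a).

### 2. Necessity

Under the hypotheses of part (b), $|d|^q\lesssim d^2$ and $\int\omega(d)\,d\mu\lesssim E$. The preceding estimates then give $\mathbb E|w|^2\lesssim PE$.

The terms of $\int\Delta^2\,d(\hat\mu-\mu)$ that contain $w$ are

$$
r^{-1}\big[2(j+MG^{1/2}B_1)\cdot w+w^{\rm T}Mw\big].
$$

Their mean is $o(E)$ by Eqs. (B2) and (C1). The other terms were estimated above. Thus $\mathcal E_{\rm train}-\mathcal E_{\rm test}=o(E)$, and statements 2 and 3 are equivalent.

It remains to show that statement 2 implies statement 1. Define

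$$
\Phi(\kappa)=-\frac1P\,\mathbb E\ln\big\langle e^{-\sum_iW(\Delta_i)}\big\rangle_{\Pi_0}=\frac1P\,\mathbb E\Big[\mathrm{KL}(\Pi\|\Pi_0)+\sum_i\langle W(\Delta_i)\rangle\Big]. \tag{C2}
$$

The Gibbs variational principle with trial measure $\mathcal N(0,G)$ gives

$$
0\le\Phi(\kappa)\le\frac1{2P}\mathbb E\,j^{\rm T}Gj+\mathbb E\,W\big(d(x_1)+\xi(x_1)\big)\le(C_0+o(1))\,E(\kappa).
$$

The constant $C_0$ is independent of $\kappa$, since $W(u)\le C(u^2+|u|^q)$.

We have $\partial\Phi/\partial\kappa^{-1}=\frac12(\mathcal E_{\rm train}-\mathcal E^0_{\rm train})$, where the superscript refers to $W=0$. Both errors decrease with $\kappa^{-1}$, because their derivatives are negative multiples of variances. Part (a) applies to $W=0$.

Statement 2 and dominated convergence therefore give $\Phi(\kappa)=\Phi(\kappa')+o(E)$ for each fixed $\kappa'<\kappa$. Consequently

$$
\limsup_{P\to\infty}\ \Phi(\kappa)/E(\kappa)\le C\,(\kappa'/\kappa)^\nu .
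$$

Letting $\kappa'\to0$ shows that both non-negative terms in Eq. (C2) are $o(E)$.

Now use the coupling with $z_*=\bar z$. Then $\Delta=d+\xi+\psi\cdot\bar z+\delta$, so

$$
(|d|-2\tau)_+\le(|\Delta|-\tau)_++(|\xi|-\tau)_++|\psi\cdot\bar z|+|\delta| .
$$

On the training set, each term on the right has mean square $o(E)$:

- The first does because $(|u|-\tau)_+^2\le C_\tau W(u)$.
- The second does because $\xi_i\prec\sqrt{\bar v}$.
- The third does by Eqs. (C1) and (A4).
- The fourth does by Eq. (A4) and the first inequality in Eq. (A3).

Hence $\int(|d|-2\tau)_+^2\,d\mu=o(E)$. On $\{|d|>4\tau\}$ we have $|d|^q\lesssim d^2\le4(|d|-2\tau)^2$, which proves Eq. (11).

## Appendix D: The three regimes

### 1. Irrelevant and marginal cases

For $\beta>1$, $\|d\|_\infty\le\sqrt2\sum_k(1-t_k)y_k\to0$, so Result 1(a) applies.

For $\beta=1$, the target is $y=\pi(1-x)/\sqrt2$. The residual solves $d''=\pi^2rd$ with $d=-y$ at both endpoints, so

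$$
d(x)=-\frac\pi{\sqrt2}\,\frac{\sinh(\pi\sqrt r\,(1-x))}{\sinh(\pi\sqrt r)} .
$$

It is uniformly bounded, and $|d|>1$ on a set of length $\asymp r^{-1/2}\asymp E$. Condition (11) fails, and both parts of Result 1 give the claim.

### 2. Relevant case

Let $0<\beta<1$ and $\gamma=(1-\beta)/2$. The expansion of the polylogarithm [26] gives $y=Ax^{-\gamma}+y_{\rm reg}$, with $A>0$ and $y_{\rm reg}$ smooth on $[0,1]$. Also $y(1)=0$. Since $y\in L^p$ for some $p>2$, Result 1(a) settles the case $U=0$.

*Equation for the mean.* Let $U>0$ and $\bar f=\langle f\rangle$. The kernel is $K(x,x')=\pi^2(\min(x,x')-xx')$. Gaussian integration by parts gives $\bar f=-\sum_iK(\cdot,x_i)F_i$, with $F_i=\langle V'(\Delta_i)\rangle$. Thus $\bar f$ is piecewise linear, vanishes at both endpoints, and obeys

$$
\bar f''=\pi^2\sum_iF_i\,\delta_{x_i},\qquad F_i=(\kappa^{-1}+4U\,\mathrm{Var}\,\Delta_i)\,m_i+\tfrac43U(m_i^3+S_i). \tag{D1}
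$$

Here $m_i=\langle\Delta_i\rangle$, and $S_i$ is the third central moment of $\Delta_i$.

Multiplying a Gaussian measure by a log-concave weight does not increase the absolute central moments, of any order at least one, of a linear functional [25]. The variance at a training point under $\Pi_0$ is at most $\kappa$. Hence $\mathrm{Var}\,\Delta_i$ and $S_i$ are always bounded. Moreover,

$$
\mathbb E\int\mathrm{Var}\,f\,dx\lesssim P^{-1/2},\qquad S_i^2\lesssim P^{-3/2}\ \text{ when }\|G\|\le2 . \tag{D2}
$$

At a positive maximum of $\bar f$ we have $F_i\le0$, and hence $m_i\le C$. The analogous bound holds at a negative minimum. So $\|\bar f\|_\infty\lesssim\max_ix_i^{-\gamma}$, which has a polynomially bounded moment of some order greater than two.

We may therefore discard exceptional events. We assume that $\|G\|\le2$ and that all gaps between inputs, including those to the endpoints, are shorter than $P^{\epsilon-1}$.

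*Weighted estimate.* Put $\ell=P^{-1/(1+\beta)}$, so that $P\ell^{1-4\gamma}=\ell^{-1-2\gamma}$. Take $\epsilon$ small enough that $P^{\epsilon-1}\le\ell$.

Let $\tilde y$ be $y$ times a smooth function of $x/\ell$ that rises from zero on $[0,\ell/2]$ to one on $[\ell,1]$. Then $|\tilde y''|\lesssim(x+\ell)^{-2-\gamma}$. With $e=\bar f-\tilde y$ and $\Gamma=(1+x/\ell)^{3/2}$, define

$$
X=\ell^{1+2\gamma}\!\int\Gamma e'^2,\qquad Y=\ell^{4\gamma-1}\!\int\Gamma e^4,\qquad Z=\ell^{1/2+\gamma}\sum_{x_i\le\ell}x_i^{1/2-3\gamma}.
$$

Since $\gamma<1/2$, we have $\mathbb EZ\lesssim1$. Multiplying Eq. (D1) by $\Gamma e$ and integrating by parts gives

$$
\int\Gamma e'^2+\pi^2\sum_i\Gamma_ie_iF_i=\frac12\int\Gamma''e^2+\int\Gamma\tilde y''e . \tag{D3}
$$

We have $\int\Gamma''^2/\Gamma\lesssim\ell^{-3}$ and $(\int\Gamma|\tilde y''|^{4/3})^{3/4}\lesssim\ell^{-5/4-\gamma}$. By Hölder's inequality, the right side of Eq. (D3) is at most $C\ell^{-1-2\gamma}(Y^{1/2}+Y^{1/4})$.

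On the left side, $m_i=e_i+a_i$ with $|a_i|\lesssim x_i^{-\gamma}\mathbf 1_{x_i\le\ell}$. Using $e[(e+a)^3-a^3]\ge e^4/4$, and absorbing $e_iS_i$ with the term $e_i^2/\kappa$, we get

$$
e_iF_i\ge\tfrac13Ue_i^4-CS_i^2-C|e_i|\,x_i^{-3\gamma}\mathbf 1_{x_i\le\ell}.
$$

We sum the three terms with weights $\Gamma_i$.

- On each gap, $e$ differs from its linear interpolant by at most $C\ell^2(x+\ell)^{-2-\gamma}$, and $\Gamma$ varies by a bounded factor. Hence $\int\Gamma e^4\lesssim P^{\epsilon-1}\sum_i\Gamma_ie_i^4+\ell^{1-4\gamma}$.
- By Eq. (D2), $\sum_i\Gamma_iS_i^2\lesssim P^{-1/2}\ell^{-3/2}\le\ell^{-1-2\gamma}$.
- Since $|e(x)|\le\sqrt x\,\|e'\|_{L^2}$, the last term contributes at most $C\ell^{-1-2\gamma}X^{1/2}Z$.

Eq. (D3) therefore implies $X+P^{-\epsilon}Y\lesssim1+X^{1/2}Z+Y^{1/2}+Y^{1/4}$. By Young's inequality,

$$
X+Y\lesssim P^{2\epsilon}(1+Z^2). \tag{D4}
$$

*Upper bound.* Cauchy–Schwarz gives

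$$
\int e^2\le\Big(\int\Gamma e^4\int\Gamma^{-1}\Big)^{1/2}\lesssim Y^{1/2}\ell^\beta .
$$

Also $\int(\tilde y-y)^2\lesssim\ell^\beta$ and $P^{-1/2}\le\ell^\beta$. With Eqs. (D2) and (D4), this gives $\mathcal E_{\rm test}\lesssim P^\epsilon\ell^\beta$.

*Lower bound.* By Markov's inequality and Eq. (D4), $X\lesssim P^{2\epsilon}$ with probability at least $1/2$. In that case, for $x\le c\,\ell P^{-2\epsilon}$,

$$
|\bar f(x)|=|e(x)|\le CP^\epsilon\sqrt x\,\ell^{-1/2-\gamma}\le y(x)/2 .
$$

Integrating $y^2/4$ over this interval gives $\mathcal E_{\rm test}\gtrsim(\ell P^{-2\epsilon})^\beta$. This proves Eq. (12).

## Appendix E: Corrections to the scaling law

Let $\rho=\mu$ for the test error and $\rho=\hat\mu$ for the training error. Put $(T_\rho,R_\rho)=(T,R)$ in the first case and $(T+M,R+J)$ in the second. The definitions give $R^{\rm T}\psi=T\eta$, $\psi^{\rm T}T\psi=\dot v$ and $2\eta^{\rm T}T\eta=\dot b$.

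### 1. Gaussian part

Under $\Pi_0$ the mean residual is $m=\eta\cdot s-\psi^{\rm T}GJs$. Averaging over $s$,

$$
\mathcal E^0_\rho=\bar b+\frac1r\,\mathbb E\,\mathrm{tr}\big[T_\rho G-2R_\rho^{\rm T}GJ+J^{\rm T}GT_\rho GJ\big].
$$

Insert $G=I-M+M^2-M^3+M^4G$. Each resulting term is a trace of blocks of $D$, at most one block of $\Sigma$, and possibly factors $G$. Its prefactor is $O(\theta^{-2}/r)=O(E/k_P)$. We sort the terms by their degree in $D$ and use Eq. (B2).

- Degree zero gives $E$, and degree one has mean zero.
- In degree four or higher, the trace is $\prec P\bar v^3$, by using the Hilbert–Schmidt norm for two factors $D$. These terms contribute $O(P^\epsilon E\bar v^2)$. They include all terms containing $G$.
- In degree three, the $D_i$ are independent and centered, so only the $P$ terms with equal sample indices survive. They also contribute $O(P^\epsilon E\bar v^2)$.
- In degree two, again only equal indices survive. Dropping the centering of $D_i$ changes the mean trace by $O(\mathrm{tr}\,\Sigma^2/P)$. The result changes by $O(E/P)$, which is $O(E^2/k_P)$.

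For $\rho=\mu$, the terms of degree two are

$$
\frac1r\mathbb E\,\mathrm{tr}\big[TM^2+2R^{\rm T}MJ+J^{\rm T}TJ\big]=\frac1\kappa\int(v\dot v+v\dot b+b\dot v)\,d\mu+O(\mathcal R).
$$

For $\rho=\hat\mu$ there is in addition

$$
-\frac1r\mathbb E\,\mathrm{tr}\big[M^2+2J^{\rm T}J\big]=-\frac1\kappa\int(v^2+2vb)\,d\mu+O(\mathcal R).
$$

### 2. Contribution of the interaction

Use the coupling with $z_*=\bar z$, so that $\Delta^0=m+\psi^{\rm T}G^{1/2}B_1$ has law $\Pi_0$. The conditional law of $B$ does not depend on the inputs or on $s$, so $B$ is independent of both.

Given the inputs, $\Delta_i^0$ is a linear form in $(s,B)$. By Eq. (B2), its coefficient vector has norm $\prec\sqrt E$. Hence $\Delta_i^0\prec\sqrt E$ and $\omega(\Delta_i^0)\prec E^3$. Eqs. (9) and (A4) give

$$
\mathbb E\int\delta^2d\rho+\mathbb E\int(\delta^2+|\delta|^q)\,d\hat\mu\lesssim P^\epsilon E^3 . \tag{E1}
$$

It remains to compute the cross term $2\,\mathbb E\int\Delta^0\delta\,d\rho$. By Eq. (A2),

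$$
\delta(x)=-\sum_i\psi(x)^{\rm T}G\psi(x_i)\int_0^1\langle W'(\Delta_i)\,|\,\mathcal F_t\rangle\,dt .
$$

We move the conditional expectation onto $\Delta^0$, which replaces $B_1$ by $B_t$. With $\bar B=\int_0^1B_t\,dt$, this yields the exact identity

$$
\mathcal E_\rho-\mathcal E^0_\rho=\mathbb E\int\delta^2d\rho-\frac2P\sum_i\mathbb E\,[W'(\Delta_i)\,g_i], \tag{E2}
$$

$$
g_i=\kappa\,\psi(x_i)^{\rm T}G\big[(R_\rho-T_\rho GJ)s+T_\rho G^{1/2}\bar B\big].
$$

The variable $g_i$ is also a linear form in $(s,B)$. Since $\|\theta R\|\lesssim1$, we have $g_i\prec\sqrt E$.

We next replace $W'(\Delta_i)$ by $\frac43U(\Delta_i^0)^3$. By Eq. (5),

$$
|W'(\Delta_i)-W'(\Delta_i^0)|\lesssim|\delta_i|\,h(\Delta_i^0)+|\delta_i|\,h(\delta_i).
$$

After multiplication by $|g_i|$ and averaging, each error is $O(P^\epsilon E^3)$:

- For the first term, use Cauchy–Schwarz, Eq. (E1) and $g_ih(\Delta_i^0)\prec E^{3/2}$.
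- For the second term on $\{|g_i|\le1\}$, use $|\delta|h(\delta)\le\delta^2+|\delta|^q$ and Eq. (E1). The complementary event is exceptional. There we use $|\delta|h(\delta)\le1+|\delta|^{q-1}$, Hölder's inequality and Eq. (E1).
- Finally, $W'(\Delta_i^0)-\frac43U(\Delta_i^0)^3\prec E^{5/2}$.

By symmetry among the samples,

$$
\mathcal E_\rho-\mathcal E_\rho^0=-\tfrac83U\,\mathbb E\,[(\Delta_1^0)^3g_1]+O(P^\epsilon E^3). \tag{E3}
$$

Regard $\Delta^0_1$ and $g_1$ as functions of $D$ at fixed $\Psi(x_1)$. For $\|D\|\le1/2$, their coefficient vectors and the first two derivatives of these vectors are bounded by $C|\Psi(x_1)|/\theta\prec\sqrt E$. Outside an exceptional event, the average of $(\Delta_1^0)^3g_1$ over $(s,B)$ is therefore

$$
\Xi_0(x_1)+\Xi_1(x_1)[D]+\Xi_2 .
$$

Here $\Xi_1(x_1)$ is a linear functional of norm $\prec E^2$, and $\Xi_2\prec E^2\bar v$. Since $\mathbb E[D\,|\,x_1]=D_1$ has norm $\prec\bar v$, the last two terms both have mean $O(P^\epsilon E^2\bar v)$.

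At $D=0$ we have $\Delta^0=\eta\cdot s+\psi\cdot B_1$ and $g=\kappa(T\eta\cdot s+T\psi\cdot\bar B)$. The cross-covariance of $B_1$ and $\bar B$ is $I/2$. For normal $s$, Wick's theorem gives

$$
\Xi_0=\tfrac32\kappa\,(v+b)(\dot v+\dot b).
$$

For uniform signs there is an additional term $-2\kappa\sum_kt_k\eta_k^4$. Its integral is $O(\sum_kb_k^2)=O(E^2/k_P)$.

Inserting this into Eq. (E3) and adding the Gaussian part proves Eqs. (14) and (15).

### 3. Exact power laws

Let $p_k$ be any of $c_k$, $t_kc_k$, $b_k$ and $2t_kb_k$. Then $|p_k-p_{k+1}|\lesssim p_k/k$, $\sum_kp_k\lesssim E$ and $\max_kp_k\lesssim E/k_P$.

Since $\|\sum_{k\le m}(\phi_k^2-\varrho)\|_{L^2}=o(m)$, summation by parts gives

$$
\sum_kp_k\phi_k^2=\varrho\sum_kp_k+o(E)\qquad\text{in }L^2(\mu).
$$

Passing to Riemann sums in $k/k_P$ and integrating by parts gives $\sum t_kc_k\sim\frac\alpha{1+\alpha}\bar v$. For $\beta\le\alpha$ it also gives $2\sum t_kb_k\sim\frac\beta{1+\alpha}\bar b$.

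If $\alpha\ne\beta$, the smaller of $\bar v$ and $\bar b$ is $o(E)$. In every case, therefore, $\sum t_kc_k=\nu\bar v+o(E)$ and $2\sum t_kb_k=\nu\bar b+o(E)$. With $\bar v^2+2\bar v\bar b=E^2-\bar b^2$, Eq. (16) follows.

## Appendix F: Linear networks of finite width

Take a linear network on the features $\sqrt{\lambda_k}\phi_k$, with $L$ hidden layers of width $N$, standard normal weights, and output divided by $N^{L/2}$. Conditional on all layers but the first, its prior is a GP with kernel $QK$. By rotational invariance, $Q$ is a product of $L$ independent chi-squared variables with $N$ degrees of freedom, each divided by $N$.

Let $\mathcal Z$ be the normalization of the posterior. Then $-\ln\mathcal Z$ is the sum of a relative entropy and $\frac r2\int\langle\Delta^2\rangle d\hat\mu$. It is also concave in $\hat\mu$. Hence

$$
\frac r2\,\mathcal E_{\rm train}\le-\mathbb E\ln\mathcal Z\le-\ln\big\langle e^{-\frac r2\int\Delta^2d\mu}\big\rangle_{\rm prior}.
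$$

At fixed $Q\ge1$, the last expression equals

$$
\frac12\sum_k\Big[\ln(1+Qr\lambda_k)+\frac{ry_k^2}{1+Qr\lambda_k}\Big]\lesssim(Qr)^{\frac1{1+\alpha}}+r\,(Qr)^{-\frac\beta{1+\alpha}} .
$$

For $Q_0\ge1$, the prior probability of $Q\in[Q_0,2Q_0]$ is at least $\exp(-CNQ_0^{1/L})$. Restricting the average to this event gives

$$
\mathcal E_{\rm train}\lesssim(Q_0P)^{-\frac\beta{1+\alpha}}+P^{-1}\Big[(Q_0P)^{\frac1{1+\alpha}}+NQ_0^{1/L}\Big].
$$

Choose $Q_0P=P^{\nu_L(1+\alpha)/\beta}$. Then $Q_0\ge1$ because $\nu_L>\nu$, and each term is $O(P^{-\nu_L})$. This proves Eq. (13).
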